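# A short proof of Tange's finiteness theorem for cork twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tange proved that regluing a fixed cork in a closed 4-manifold with $b^+>1$ produces only finitely many mod 2 Ozsváth–Szabó invariants. We give a proof that uses only the definition of the invariant and the degree formula for cobordism maps. It does not use the Floer homology of the cork boundary, a group action, a gluing formula or the adjunction inequality. The idea is that the second homology is generated by surfaces of positive square that miss the cork, and each such surface bounds the basic classes for degree reasons.

## 1. Introduction

Unless stated otherwise, manifolds are compact, connected, oriented and smooth, and codimension-zero embeddings preserve orientation. Ordinary (co)homology has integer coefficients. Floer homology has coefficients in $\mathbb F=\mathbb Z/2$.

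A closed 4-manifold $X$ with $b^+(X)>1$ has an Ozsváth–Szabó invariant $OS_X\colon \mathrm{Spin}^c(X)\to\mathbb F$. It determines the *OS-polynomial*
$$\mathcal{OS}_X=\sum_{\mathfrak s}OS_X(\mathfrak s)\,e^{c_1(\mathfrak s)}\in\mathbb F[H^2(X)].$$
Call $\mathfrak s$ *basic* if $OS_X(\mathfrak s)\neq0$.

A *$G$-cork* is a contractible 4-manifold $C$ with a subgroup $G\subset\mathrm{Diff}^+(\partial C)$, no nontrivial element of which extends to a diffeomorphism of $C$. A family of closed 4-manifolds is *generated* by $(C,G)$ if, for one embedding $C\subset X$, every member is of the form $(X\setminus\operatorname{int}C)\cup_gC$ with $g\in G$. Tange also requires different elements of $G$ to give non-diffeomorphic manifolds, which we will not need.

**Theorem 1** (Tange [T, Theorem 1.3]). *If a family of closed exotic 4-manifolds with $b^+>1$ is generated by a $G$-cork, then its members have only finitely many OS-polynomials.*

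Invariants of different members are compared by restricting to the common exterior of the cork. This identifies their second cohomology groups and their spin$^c$ structures, as recalled in Section 3.

### Previous work

Gompf [G] constructed corks whose twists give infinitely many diffeomorphism types. Tange used Theorem 1 to show that some infinite exotic families do not arise from any one cork in this way.

Tange's proof [T, Lemma 2.3 and Proposition 2.4] is the only proof of Theorem 1 that I know in the literature. It factors the invariant through $HF^-(\partial C)$, lets $G$ act on that module, and shows that the graded automorphism group of the module is finite. Ladu [L] studies the effect of a cork twist through a similar factorization in monopole Floer homology.

Yasui [Y] reproved and generalized the non-existence consequence by another method. He observed that surfaces missing the boundary of the twisted submanifold survive every twist, so that a certain minimal-genus invariant stays bounded [Y, Proposition 3.2]. He then used adjunction inequalities to find families on which it is unbounded. That finiteness statement concerns genera rather than OS-polynomials.

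### What is new

We give a simpler proof of Theorem 1, in the following slightly stronger form. A *homology ball* is a 4-manifold with the integral homology of a point.

**Theorem 2.** *Let $X$ be a closed 4-manifold with $b^+(X)>1$, let $C\subset X$ be a homology ball, and put $E=X\setminus\operatorname{int}C$. There is a finite set $S\subset\mathrm{Spin}^c(E)$ with the following property. For every closed manifold $X'=E\cup C'$ obtained by gluing a homology ball $C'$ to $E$, every basic spin$^c$ structure of $X'$ restricts to an element of $S$. Consequently there are at most $2^{|S|}$ different invariants $OS_{X'}$.*

Theorem 1 is the case where $C'=C$ and the gluing map lies in $G$. There is no assumption on the fundamental group, on torsion in homology, or on simple type.

The idea of using surfaces that miss the cork is Yasui's. Cutting around a surface of positive square goes back to Ozsváth and Szabó [OS, Section 8]; see also Mark [M]. Our contribution is to choose *all* the surfaces with positive square. Each of them then supplies a cut that defines the invariant, and the required bound follows from a degree count in a disk bundle.

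## 2. The two facts we use

Both facts are from [OS], and both are also used in Tange's proof.

A spin$^c$ cobordism $(W,\mathfrak s)$ induces $\mathbb F[U]$-linear maps $F^\pm_{W,\mathfrak s}$ on Floer homology, which depend only on $(W,\mathfrak s)$. The module $HF^-(S^3)$ is generated by one element $\Theta^-$, of degree $-2$.

**(A) The definition** [OS, Sections 8 and 9]. Let $X$ be closed with $b^+(X)>1$. A splitting $X=X_0\cup_NX_1$ along a closed 3-manifold is an *admissible cut* if $b^+(X_0)>0$, $b^+(X_1)>0$, and the Mayer–Vietoris map $H^1(N)\to H^2(X)$ is zero.

Remove a ball from each $X_i$ to obtain cobordisms $W_0\colon S^3\to N$ and $W_1\colon N\to S^3$. The *mixed map* of $(X,\mathfrak s)$ is
$$HF^-(S^3)\xrightarrow{\,F^-_{W_0,\mathfrak s}\,}HF^-_{\rm red}(N,\mathfrak s|_N)\cong HF^+_{\rm red}(N,\mathfrak s|_N)\xrightarrow{\,F^+_{W_1,\mathfrak s}\,}HF^+(S^3),$$
where $HF^-_{\rm red}$ is a submodule of $HF^-$ and $HF^+_{\rm red}$ is a quotient of $HF^+$. This map does not depend on the admissible cut [OS, Theorem 8.5], and $OS_X(\mathfrak s)$ is defined to be one of its matrix coefficients. In particular:

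> If $\mathfrak s$ is basic, then $F^-_{W_0,\mathfrak s}(\Theta^-)\ne0$ for every admissible cut.

**(B) Degrees** [OS, Theorem 7.1]. If $\mathfrak t\in\mathrm{Spin}^c(N)$ is torsion, meaning that $c_1(\mathfrak t)$ is torsion, then $HF^-(N,\mathfrak t)$ is $\mathbb Q$-graded. If $\mathfrak s$ is torsion on both ends of a cobordism $W$, then $F^-_{W,\mathfrak s}$ shifts degree by
$$\frac{c_1(\mathfrak s)^2-2\chi(W)-3\sigma(W)}{4}.$$
The degrees occurring in $HF^-(N,\mathfrak t)$ are bounded above, because its chain complex is finitely generated over $\mathbb F[U]$ and $U$ has degree $-2$.

## 3. The proof

**Lemma.** *Let $D$ be a disk bundle of Euler number $n>0$ over a closed surface $\Sigma$. There is a constant $B(D)$ such that, for every closed 4-manifold $X\supset D$ with $b^+(X)>1$ and every basic $\mathfrak s\in\mathrm{Spin}^c(X)$,*
$$|\langle c_1(\mathfrak s),[\Sigma]\rangle|\le B(D).$$

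*Proof.* Put $N=\partial D$. In the exact sequence
$$H^1(D)\to H^1(N)\to H^2(D,N)\to H^2(D)\to H^2(N),$$
the third map is multiplication by $n$ on $\mathbb Z$. So the first map is onto, and the Mayer–Vietoris map $H^1(N)\to H^2(X)$ is therefore zero. Also the last map has finite image, so $\mathfrak s|_N$ is torsion.

We have $b^+(D)=1$. Every class orthogonal to $[\Sigma]$ comes from $X\setminus\operatorname{int}D$, and some such class has positive square because $b^+(X)>1$. Hence $N$ is an admissible cut, with $X_0=D$.

Put $k=\langle c_1(\mathfrak s),[\Sigma]\rangle$, so that $c_1(\mathfrak s|_{W_0})^2=k^2/n$. By (A) and (B), $F^-_{W_0,\mathfrak s}(\Theta^-)$ is a nonzero element of $HF^-(N,\mathfrak s|_N)$ of degree
$$\frac{k^2}{4n}-\frac{2\chi(W_0)+3}{4}-2.$$
There are finitely many torsion spin$^c$ structures on $N$, and for each of them $HF^-$ is bounded above in degree. So $k^2$ is bounded by a constant depending only on $D$. ∎

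*Proof of Theorem 2.* Let $X'=E\cup C'$ be as in the statement. By excision and duality, for $j\le3$ we have
$$H_j(X',E)\cong H^{4-j}(C')=0,\qquad H^j(X',E)\cong H_{4-j}(C')=0.$$
So the inclusion $E\subset X'$ identifies $H_2$, the intersection form, $H^2$, and hence the spin$^c$ structures. The same holds for $E\subset X$. In particular $b^+(X')=b^+(E)=b^+(X)>1$.

Choose generators $a_1,\dots,a_r$ of $H_2(E)$ and a class $h\in H_2(E)$ with $h^2>0$. For a large integer $m$, the classes
$$h,\quad a_1+mh,\quad\dots,\quad a_r+mh$$
all have positive square, and they still generate $H_2(E)$. Represent them by closed embedded surfaces $\Sigma_0,\dots,\Sigma_r$ with tubular neighborhoods $D_i\subset\operatorname{int}E$. The surfaces may meet one another, since we use them one at a time. Define
$$S=\{\mathfrak s\in\mathrm{Spin}^c(E):\ |\langle c_1(\mathfrak s),[\Sigma_i]\rangle|\le B(D_i)\text{ for }0\le i\le r\}.$$

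The set $S$ is finite. Indeed, there are finitely many possible lists of evaluations. If $\mathfrak s$ and $\mathfrak s+x$ have the same list, then $2x$ vanishes on $H_2(E)$, so $x$ lies in the finite torsion subgroup of $H^2(E)$.

Every $X'$ contains every $D_i$. By the Lemma, $OS_{X'}$ vanishes outside $S$. There are only $2^{|S|}$ functions $S\to\mathbb F$. ∎

This proves Theorem 2, and with it Theorem 1.

## 4. Comparison with the earlier arguments

Every proof of Theorem 1 must take the well-definedness of $OS_X$ as given. Beyond that, the Floer-theoretic ingredients are as follows.

| Ingredient | Tange's proof | This proof |
|---|---|---|
| Degree formula | used | used |
| Composition law, to split the invariant along $\partial C$ | used | not used |
| Action of diffeomorphisms on $HF^-(\partial C)$, compatibly with gluing | used | not used |
| Structure theorem $HF^-(\partial C)\cong\mathbb F[U]\oplus HF^-_{\rm red}(\partial C)$ | used | not used |
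| Finiteness of the graded automorphism group | used | not used |

One can trim Tange's proof by noting that the relative invariant of the cork lies in a single finite graded piece of $HF^-(\partial C)$; compare [L, Section 3]. This removes the last two rows. It still requires the gluing formula, and a comparison of the relative invariants of all the regluings in one Floer group. Our proof never compares Floer classes. It only asks whether a class is zero.

One could instead combine Yasui's surfaces with the adjunction inequality [OS, Theorem 1.5], of which the Lemma is a weak form. That inequality rests on the blow-up formula, the composition law and the three-dimensional adjunction inequality. Finiteness does not need a sharp constant, and the degree count in the Lemma replaces all three.

Our bound $2^{|S|}$ depends on the exterior $E$. Tange also gives a separate numerical estimate in terms of $HF^-_{\rm red}(\partial C)$, under an additional hypothesis. That estimate is not part of Theorem 1, and we do not address it.

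## 5. A by-product

This section is not needed for Theorem 1. Since the proof never looks at the piece being changed, it extends to much more general modifications. It is enough to leave a maximal positive definite subspace undisturbed.

We use one more part of the definition in [OS, Section 9]. The invariant vanishes when its formal degree $\frac14\bigl(c_1(\mathfrak s)^2-2\chi(X)-3\sigma(X)\bigr)$ is negative.

**Proposition 3.** *Let $X$ be a closed oriented topological 4-manifold with $p=b^+(X)>1$. Let $V\subset X$ be a connected open set with a fixed smooth structure. Suppose that the image of $H_2(V;\mathbb Q)$ in $H_2(X;\mathbb Q)$ contains a positive definite subspace of dimension $p$. Then the smooth structures on $X$ that extend the one on $V$ have only finitely many OS-polynomials.*

*Proof.* Choose smooth closed surfaces $\Sigma_1,\dots,\Sigma_p\subset V$ whose classes are pairwise orthogonal and have squares $n_i>0$. Choose tubular neighborhoods $D_i\subset V$. The Poincaré duals of the surfaces span a maximal positive definite subspace $P\subset H^2(X;\mathbb R)$, so $P^\perp$ is negative definite.

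Let $\mathfrak s$ be basic for one of the smooth structures. Write the real class $K$ of $c_1(\mathfrak s)$ as $K_++K_-$, with $K_+\in P$ and $K_-\in P^\perp$. By the Lemma,
$$K_+^2=\sum_i\frac{\langle K,[\Sigma_i]\rangle^2}{n_i}\le A:=\sum_i\frac{B(D_i)^2}{n_i}.$$
Since $K^2\ge2\chi(X)+3\sigma(X)$, we get
$$K_+^2-K_-^2=2K_+^2-K^2\le 2A-2\chi(X)-3\sigma(X).$$
The left side is a positive definite quadratic form in $K$, and the right side does not depend on the smooth structure. So $c_1(\mathfrak s)$ lies in a fixed finite subset of $H^2(X)$. Only finitely many elements of $\mathbb F[H^2(X)]$ are supported on that subset. ∎
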